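\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\Delta}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Log bend-and-break by rescaling}
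\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the logarithmic bend-and-break theorem of
McQuillan and Pacienza, for tame Deligne--Mumford stacks with boundary in
any characteristic. Bubbles are produced by linear conditions on a tuple of
sections, and affine lines are extracted from them by a Newton polygon
rescaling. The constant $2\dim X$ becomes $\dim X+1$, both in the theorem
and in the cone theorem which follows from it.
\end{abstract}

\maketitle

\section{Introduction}

A degenerating family of holomorphic discs can be rescaled so as to converge
to an entire curve, \cite{Za,Br}. If the discs omit a divisor, the limit
either omits it or lies in it, \cite{Gr}. Both facts have elementary
counterparts for power series in two variables: the first is the Newton
polygon, and the second is the principal ideal theorem. We use them to prove
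the main theorem of McQuillan and Pacienza, \cite[Proposition 4.7]{MP}. Here
is a typical case.

\begin{thm}\label{thm:interior}
Let $X$ be a projective variety with tame quotient singularities over an
algebraically closed field, and $\D=\sum_i\D_i$ a reduced divisor such that
$V=X\setminus\D$ is smooth. Suppose that no stratum
$\bigcap_{i\in I}\D_i\setminus\bigcup_{j\notin I}\D_j$ with
$I\neq\emptyset$ receives a non-constant map from $\A^1$. Let $H$ be nef,
and let $f:C\to X$ be a map from a smooth projective curve with
$(K_X+\D)\cdot_fC<0$. Then for every $x\in f(C)\cap V$ there is a
non-constant $\ell:\PP^1\to X$ with $\ell(0)=x$, $\ell(\A^1)\subset V$ and
\[
\deg\ell^*H\le(\dim X+1)\,\frac{H\cdot_fC}{-(K_X+\D)\cdot_fC}.
\]
\end{thm}

With the constant $2\dim X$ this is \cite[Remark 1.1]{MP}. The general
statement, Theorem \ref{thm:main}, allows a stack as target and a curve
inside the boundary. Without any hypothesis on affine lines in the strata,
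it still finds an affine line in some stratum.

The original proof resolves a family of maps and contracts chains of
exceptional curves to obtain a surface with quotient singularities. It then
passes to a root stack over the canonical stack of that surface, and argues
by induction on dual graphs. Its degree bound is imported from \cite{MM}.
The proof below uses none of this, and has two steps. First, maps to
projective space with a fixed pull-back of $\cO(1)$ are tuples of sections,
and having a base point is a linear condition on such a tuple. Imposing many
base points at once, we find one of small multiplicity $\mu$ (Proposition
\ref{prop:bend}). Second, one substitution $z=a+t^\lambda w$ replaces a base
point by a polynomial map all of whose base points have smaller multiplicity
(Lemma \ref{lem:rescale}). Induction on $\mu$ then gives the affine lines.
The cone theorem, \cite[Remark 1.2]{MP}, follows with no further breaking of
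curves.

\begin{thm}\label{thm:cone}
Let $\cX$ be a smooth tame Deligne--Mumford stack with projective moduli
space $X$, and $\D$ a simple normal crossing divisor on $\cX$. There are
countably many maps $\ell_\alpha:\PP^1\to X$, each of which lifts over
$\A^1$ to a map into one open stratum of $(\cX,\D)$, such that
$0<-(K_\cX+\D)\cdot\ell_\alpha\le\dim X+1$ and
\[
\NE(X)=\NE(X)_{K_\cX+\D\ge0}+\sum_\alpha\R_+[\ell_\alpha].
\]
The rays $\R_+[\ell_\alpha]$ are locally discrete in the half space
$K_\cX+\D<0$.
\end{thm}

Several ideas are borrowed. The use of the principal ideal theorem in place
of Green's lemma is already in \cite{MP}. The constant $\dim X+1$, and the
idea of reaching it by forcing many bubbles simultaneously, are due to
Jovinelly, Lehmann and Riedl, \cite{JLR}, for varieties without boundary.
Our first step is their Lemma 2.1 with stable maps replaced by the linear
compactification familiar from the theory of quasimaps, cf.\ \cite{Giv}. Our
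second step adapts the Newton--Puiseux algorithm. Extending maps to a stack
by Abhyankar's lemma is the method of \cite{AV}, whose twisted stable maps
were applied to bend-and-break in \cite{CT1,LiZ}. The use of Frobenius and
of reduction modulo $p$ is Mori's, \cite{Mo}. The passages from ample to nef
divisors and to the cone theorem are modelled on
\cite[II.5.8, III.1.2]{Ko}.

In characteristic zero, the minimal model program gives related results on
affine lines in the strata of singular pairs, \cite{LuZ,Sv,Fu}. For a smooth
complex variety with simple normal crossing boundary, Chen and Tseng,
\cite{CT2}, have recently used weighted jets to find affine lines in $V$
through general points of $f(C)$, with no hypothesis on the strata. Their
degree bound depends on a projective embedding, and neither their theorem
nor Theorem \ref{thm:main} contains the other. We use none of these results,
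no lemma of \cite{MP}, and no earlier form of bend-and-break.

\section{Preliminaries}

\subsection{Set-up}\label{ss:setup}

The ground field $k$ is algebraically closed. A \emph{stack} (a \emph{champ}
in \cite{MP}) is a separated Deligne--Mumford stack of finite type whose
stabilisers have order prime to the characteristic. The formation of its
moduli space commutes with base change. Over a strict henselisation of the
moduli space the stack is $[V/\Gamma]$, with $V$ finite over the base and
$\Gamma$ the stabiliser, \cite[Lemmas 2.2.3, 2.3.3]{AV}. A power of any line
bundle descends to the moduli space, together with its sections. There is a
finite surjection onto the stack from a scheme, \cite[16.6]{LMB}, so a map
from a curve to the moduli space lifts after a finite cover.

Let $\cX$ be a stack with projective moduli space $X$, and
$\D=\sum_i\D_i$ a reduced Weil divisor on $\cX$. Fix a set $I$ of components,
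possibly empty, with complement $J$, and suppose that $\D_j$ is $\Q$-Cartier
for each $j\in J$. Put
\[
\cY=\cX_I=\bigcap_{i\in I}\D_i,\qquad \D_J=\sum_{j\in J}\D_j|_\cY,
\qquad n=\dim\cY,
\]
and let $\pi:\cY\to Y$ be the moduli space. For $j\in J$, the closed set
$D_j=\pi(\D_j\cap\cY)$ is locally the zero set of one function. Write
$D=\bigcup_jD_j$ and $U=Y\setminus D$. The \emph{open strata} of $Y$ are
the sets $X_{I'}\setminus\bigcup_{j\notin I'}D_j$ for $I'\supseteq I$, where
$X_{I'}$ is the image of $\cX_{I'}$. Those of $\cY$ are their preimages.
Unless a divisor is specified, degrees refer to a chosen embedding
$Y\subset\PP^N$.

\subsection{Curves and lifting}

\begin{defn}
A map $h:B\to Y$ from a smooth connected curve is \emph{liftable} if its
restriction to $\Spec\widehat\cO_{B,b}$ lifts to $\cY$ for every closed
point $b$. A \emph{line} is a non-constant map $\ell:\PP^1\to Y$ such that
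$\ell(\A^1)$ lies in one open stratum. In other words, each $D_j$ either
contains $\ell(\A^1)$ or is disjoint from it. We say that a line is
\emph{in $U$}, \emph{in $D$}, or \emph{liftable} if this is true of
$\ell|_{\A^1}$, and we put $H\cdot\ell=\deg\ell^*H$.
\end{defn}

Let $\cB_h$ be the normalisation of $(B\times_Y\cY)_{\rm red}$. It is a
smooth stack with moduli space $B$.

\begin{lem}\label{lem:lift}
The map $h$ is liftable if and only if $\cB_h\to B$ is \'etale. If $B$ is
projective, then $h$ has finitely many lifts $B\to\cY$ up to isomorphism.
\end{lem}

\begin{proof}
By normality, lifts over $B$ or over $\widehat\cO_{B,b}$ are the same as
sections of $\cB_h\to B$. On a chart this map is $u\mapsto u^m$ in suitable
local parameters, and it has a formal section exactly when $m=1$. If there
is a global section, then $\cB_h$ is thus an \'etale gerbe, and its sections
are the torsors under a finite \'etale group scheme on $B$. For $B$
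projective these are finite in number, as $\pi_1(B)$ is topologically
finitely generated, \cite[X, 2.9]{SGA1}.
\end{proof}

The next lemma serves only to translate our conclusions into the language of
\cite{MP}. Given a line $\ell$, let $L\subset\overline L\cong\PP^1$ be the
normalisation of the closure of $\ell(\A^1)$ in its open stratum, and let
$\cL$ be the normalisation of $(L\times_Y\cY)_{\rm red}$. Let $n_y$ be the
ramification index of $\cL\to L$ at $y$, with $n_y=\infty$ for
$y\in\overline L\setminus L$. Then $\cL$ is called \emph{parabolic} if
$\chi=2-\sum_y(1-1/n_y)$ is positive. The numerical class of $\ell$ is a
positive integer multiple of that of $\overline L$, and of that of the stack
over $\overline L$. So our degree bounds for $\ell$ also hold for both of
these.

\begin{lem}\label{lem:parabolic}
If $\ell$ is a liftable line, then $\cL$ is parabolic, and $\ell|_{\A^1}$
lifts to a map $\A^1\to\cY$.
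\end{lem}

\begin{proof}
Let $\rho:\PP^1\to\overline L$ be the induced map. The local lifts factor
through $\cL$, so $n_{\rho(b)}$ divides the multiplicity of $\rho$ at each
$b\in\A^1$. By tameness this remains true when $\rho$ is replaced by its
separable part, of degree $m$ say. Then $\rho^{-1}(y)$ has at most $m/n_y$
points other than $\infty$. Riemann--Hurwitz gives
$2m-2\ge m\sum_y(1-1/n_y)-1$, that is, $m\chi\ge1$.

For $h=\ell|_{\A^1}$, the stack $\cB_h$ is a gerbe over $\A^1$ with finite
stabiliser $\Gamma$. Its band is constant on a finite \'etale cover $B'$.
There the gerbe is trivial, since gerbes with this band are classified by
$H^2(B',Z(\Gamma))$, \cite[IV.3.3.3]{Gi}, which vanishes on an affine curve.
Taking a Galois closure of $B'\to\cB_h$, we get $\cB_h=[B''/E]$, where the
finite group $E$ acts through the Galois group $Q$ of an \'etale cover
$B''\to\A^1$. The fundamental group of an affine curve is a projective
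profinite group, \cite[Proposition 1]{Se}, so $\pi_1(\A^1)\to Q$ lifts to
$E$. Such a lift defines a section of $[B''/E]\to\A^1$.
\end{proof}

\begin{lem}\label{lem:constr}
Suppose that $\cY\to Y\subset\PP^N$ and the $D_j$ are defined, with $\cY$
tame, over a ring $\Lambda$ which is $k$ or a finitely generated subring.
In the finite type $\Lambda$-scheme of maps $\PP^1\to Y$ of degree at most
$e$, the lines in $U$, the lines in $D$, and the liftable lines form
constructible sets.
\end{lem}

\begin{proof}
The conditions involving the $D_j$ are constructible by Chevalley's theorem.
For liftability, by Noetherian induction, consider a family
$h:\A^1_T\to Y$ over an integral base $T$, which we may shrink and replace
by a finite cover. The stack $\cB_h$ of the geometric generic member then
spreads out to a smooth relative curve $\cB$ over $T$. It has a finite
surjection to $\A^1_T\times_Y\cY$ which is a closed immersion over a
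fibrewise dense open subset of $\A^1_T$. Its geometric fibres are therefore
the stacks $\cB_{h_\tau}$, $\tau\in T$. By Lemma \ref{lem:lift}, the
non-liftable members form the image in $T$ of the ramification locus of
$\cB\to\A^1_T$, which is constructible.
\end{proof}

\subsection{Dimension counts}

Let $f:C\to\cY$ be a map from a smooth connected projective curve of genus
$g$, whose image is not in $\D_J$. As in \cite{MP}, we suppose that $K_\cX+\D$
defines a $\Q$-Cartier class on $\cY$, and we put
\[
\delta=-(K_\cX+\D)\cdot_fC .
\]
Maps $C\to\cY$ form a Deligne--Mumford stack locally of finite type,
\cite{Ol}. Let $\Mor(C,\cY,\D_J)$ be the locus of maps $h$ with
$h^*\D_J=f^*\D_J$. In characteristic $p$, for $q$ a power of $p$, let
$f_q:C_q\to\cY$ be the composite of $f$ with the $k$-linear Frobenius
$C_q\to C$ of degree $q$. The curve $C_q$ again has genus $g$.

\begin{defn}\label{def:enough}
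In characteristic $p$, the map $f$ has \emph{enough deformations} if
\begin{equation}\label{eq:enough}
\dim_{[f_q]}\Mor(C_q,\cY,\D_J)\ge q\delta+n(1-g)\qquad\text{for all }q.
\end{equation}
In characteristic zero we require this of the geometric fibres of a model
over a finitely generated subring $\Lambda\subset k$, at a dense set of
closed points of $\Spec\Lambda$.
\end{defn}

The hypothesis of \cite[Proposition 4.7]{MP} is this estimate for all curves
with the same image as $f$. In characteristic zero, the proof given there
applies it modulo large primes, and Example \ref{ex:modp} shows that the
hypothesis has to be read in that way. The sufficient conditions listed in
\cite[Lemma 2.9]{MP} all survive reduction modulo large primes. For our
applications we need only the following one.

\begin{lem}\label{lem:smooth}
If $\cX$ is smooth, and either $I=\emptyset$ or $\D$ has simple normal
crossings, then $f$ has enough deformations.
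\end{lem}

\begin{proof}
The assumptions spread out, so it suffices to prove the estimate for an
arbitrary $f$ and $q=1$. The stack $\cY$ is smooth, and
$K_\cY+\D_J=(K_\cX+\D)|_\cY$. Deformations of $f$ have tangent space
$H^0(f^*T_\cY)$ and obstructions in $H^1(f^*T_\cY)$. Hence they have
dimension at least $-K_\cY\cdot_fC+n(1-g)$, as in
\cite[Proposition 3]{Mo}. The vanishing of the equation of $\D_J$ on the
finite scheme $f^*\D_J$ imposes $\D_J\cdot_fC$ equations on a deformation
$h$. Near $f$ these force $h^*\D_J=f^*\D_J$, since the degrees agree.
\end{proof}

\section{Looking for affine lines}

\subsection{Discs, and the case without bubbles}

Let $S=\Spec k[[t,z]]$, with closed point $o$, and let
$S^\circ=\{t\ne0\}$. We think of $z$ as the coordinate on a disc and of $t$
as a parameter.

\begin{defn}
A \emph{disc} is a $k$-morphism $F:S^\circ\to U$. Write $F=[s]$, where
$s=(s_0,\dots,s_N)$ is a vector of elements of $k[[t,z]]$ with no common
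factor, and so with no common zero except possibly $o$.
\begin{itemize}
\item The \emph{multiplicity} of $F$ is $\mu(F)=\min_i\ord_zs_i(0,z)$.
\item The \emph{limit arc} $\gamma:\Spec k[[z]]\to Y$ is
$[z^{-\mu(F)}s(0,z)]$.
\item The \emph{bubble} $\Sigma(F)\subset Y$ is the fibre over $o$ of the
closure $G\subset S\times Y$ of the graph of $F$.
\end{itemize}
\end{defn}

The bubble contains $\gamma(0)$, as well as the limit of $F(t,0)$ as
$t\to0$. If $\mu(F)=0$, then $F$ extends to $S$ and the bubble is a point.
Replacing $k[[t]]$ by its normalisation in a finite extension of $k((t))$,
or translating $z$ by an element of $tk[[t]]$, changes none of
$\mu,\gamma,\Sigma$. For $\Sigma$ this is because the new graph is proper
and dominant over the old one. After such an extension we again call the
uniformiser $t$.

\begin{lem}\label{lem:hurwitz}
If $\gamma(0)\in D_j$, then $D_j$ contains either the whole arc $\gamma$ or
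a curve in $\Sigma(F)$.
\end{lem}

\begin{proof}
The scheme $G$ is the blow-up of $S$ in $(s_0,\dots,s_N)$, so it has
dimension two at its closed point $(o,\gamma(0))$. By the principal ideal
theorem, the preimage of $D_j$ contains a curve through this point. Since
$F$ omits $D_j$, that curve lies in $\{t=0\}$, which is the union of
$\Sigma(F)$ and the graph of $\gamma$.
\end{proof}

\begin{lem}\label{lem:abh}
If $\mu(F)=0$ and $F$ lifts to $\cY$, then $\gamma$ lifts to $\cY$.
\end{lem}

\begin{proof}
The extension $S\to Y$ factors through a strict henselisation $Y'$ of $Y$,
over which $\cY=[V/\Gamma]$. A lift of $F$ is a $\Gamma$-torsor on $S^\circ$
with an equivariant map to $V$. As $|\Gamma|$ is prime to the
characteristic, the torsor becomes trivial on adjoining a $|\Gamma|$-th root
of $t$, by Abhyankar's lemma, \cite[XIII, 5.3]{SGA1}. This gives a
$Y'$-morphism $S^\circ\to V$. It extends to $S$, because $V$ is finite over
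$Y'$ and $S$ is normal. Now restrict to $t=0$.
\end{proof}

\subsection{The key rescaling}

\begin{lem}\label{lem:rescale}
Let $F$ be a disc of multiplicity $\mu\ge1$. After a finite extension of
$k[[t]]$ and a translation of $z$, there are an integer $\lambda>0$ and a
map $\ell:\PP^1\to Y$, possibly constant, such that the discs
\[
F_b(t,z)=F\bigl(t,t^\lambda(b+z)\bigr),\qquad b\in k,
\]
have the following properties.
\begin{enumerate}
\item[(i)] The limit arc of $F_b$ is the germ of $\ell$ at $b$, and
$\deg\ell+\sum_b\mu(F_b)=\mu$.
\item[(ii)] $\mu(F_b)<\mu$ for every $b$.
\item[(iii)] $\Sigma(F)=\ell(\PP^1)\cup\bigcup_{\mu(F_b)>0}\Sigma(F_b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Number the coordinates so that $\ord_zs_0(0,z)=\mu$. By Weierstrass
preparation, after a finite extension $s_0$ has a root in $tk[[t]]$.
Translate this root to the origin, so that $s_0(t,0)=0$. Write
$s=\sum_ma_mz^m$ with $a_m\in k[[t]]^{N+1}$, and put
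\[
\lambda=\min_{m<\mu}\frac{\ord_ta_m}{\mu-m}.
\]
This is positive by the definition of $\mu$. It is finite because $z$ does
not divide $s$. After another extension it is an integer. Then
$t^{-\lambda\mu}s(t,t^\lambda w)=\sum_mt^{\lambda(m-\mu)}a_mw^m$ has
coefficients in $k[[t]]$, and its reduction modulo $t$ is a polynomial
vector $P(w)$ of degree exactly $\mu$. Let $\ell$ be the map defined by $P$
after removing the common factor of its entries. The disc $F_b$ is given by
a vector reducing to $P(b+z)$, so $\mu(F_b)=\ord_bP$. This proves (i).

By the choice of $\lambda$, the vector $P$ has a non-zero term of degree
less than $\mu$, so $\ord_0P<\mu$. Its entry $P_0$ has degree $\mu$ and
vanishes at $0$, so $\ord_bP\le\ord_bP_0<\mu$ for $b\ne0$. This proves (ii).

For (iii), blow up the ideal $(z,t^\lambda)$ in $S$. The fibre over $o$ is
$\PP^1$, with coordinate $w=z/t^\lambda$. The closure of the graph of $F$
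over the blow-up maps onto $G$, so $\Sigma(F)$ is the union of its fibres
over this $\PP^1$. At $w=b$ the completed local ring of the blow-up is
$k[[t,w-b]]$, so by flat base change the fibre is $\Sigma(F_b)$. This
contains $\ell(b)$, and is that point alone if $\mu(F_b)=0$. At $w=\infty$
the vector
\[
z^{-\mu}s=\sum_{m<\mu}t^{\lambda(m-\mu)}a_m\,w^{m-\mu}
+\sum_{m\ge\mu}a_mz^{m-\mu}
\]
is regular with value $a_\mu(0)\ne0$, so the fibre is the point
$\ell(\infty)$.
\end{proof}

\begin{prop}\label{prop:break}
Let $F$ be a disc of multiplicity $\mu\ge1$.
\begin{enumerate}
\item[(i)] If $F$ lifts to $\cY$, there is a liftable line of degree at most
$\mu$.
\item[(ii)] If there is no line in $D$ of degree at most $\mu$, then
$\Sigma(F)$ is the union of the images of finitely many lines in $U$ of
degree at most $\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $\mu$, with $\ell$ and $F_b$ as in Lemma
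\ref{lem:rescale}.

(i) The discs $F_b$ lift to $\cY$. If one of them has positive multiplicity,
apply the inductive hypothesis to it. Otherwise $\deg\ell=\mu$ and each
$\Sigma(F_b)$ is a point. Applied to the $F_b$, Lemma \ref{lem:hurwitz}
shows that $\ell$ is a line, and Lemma \ref{lem:abh} that it is liftable.

(ii) By induction, each $\Sigma(F_b)$ with $\mu(F_b)>0$ is a union of the
required kind. If $\ell$ is constant, then there is such a $b$, its bubble
contains the image of $\ell$, and we conclude by Lemma
\ref{lem:rescale}(iii). Suppose that $\ell$ is not constant. No
$\Sigma(F_b)$ contains a curve lying in $D$, so $\ell$ is a line by Lemma
\ref{lem:hurwitz}. Its degree is at most $\mu$, so it is in $U$, and we
conclude in the same way.
\end{proof}

\section{Log Bend-and-Break}

We first explain why Definition \ref{def:enough} must refer to reductions
modulo $p$.

\begin{ex}\label{ex:modp}
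In characteristic zero, let $C$ have genus $2$, let $M$ be a line bundle of
degree $3$ on $C$, and put $\cN=M\boxtimes K_C$ on $C\times C$. In
$\PP(\cO\oplus\cN)$, contract the section $E$ with normal bundle $\cN^{-1}$
onto the first factor. The result is a threefold $X$, a family of cones with
vertex curve $C$. Near $E$, the divisor $K+2E$ is the pull-back of $K_C-M$,
so $K_X$ is Cartier and $K_X\cdot C=-1$. For a cover $C'\to C$ of degree $m$
we have $m+3(1-g(C'))<0$, so the dimension estimate holds trivially for
every curve with image $C$. The section at infinity $H$ is nef and
$H\cdot C=0$. Yet the only rational curves on $X$ are the rulings, and they
have $H$-degree $1$.
\end{ex}

We shall twice use curve selection. Given a morphism $T\to Z$ of finite type
$k$-schemes and a closed point in the closure of its image, there is a
$k((t))$-point of $T$ whose image specialises to that point.

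\begin{prop}\label{prop:bend}
Suppose that $k$ has positive characteristic, that $f$ has enough
deformations, and that $\delta>0$. Let $d$ be the degree of $\pi f$, and put
$e=(n+1)d/\delta$. For all but finitely many $c\in C$ there is a disc $F$
which lifts to $\cY$, with $1\le\mu(F)\le e$ and $\pi f(c)\in\Sigma(F)$.
\end{prop}

\begin{proof}
Put $r=\lfloor(q\delta+n(1-g)-g)/(n+1)\rfloor$. Since $qd/r\to e$ as
$q\to\infty$, we can fix $q$ with $r\ge1$ and $\lfloor qd/r\rfloor\le e$.
Take any $r$ distinct points $c_i\in C_q$ whose images $y_i=\pi f_q(c_i)$
lie in $U$. It suffices to find a disc as in the statement whose bubble
contains one of the $y_i$.

Let $\cM=(\pi f_q)^*\cO(1)$. On a finite type \'etale chart of
$\Mor(C_q,\cY,\D_J)$ at $f_q$, impose the conditions
\[
(\pi h)^*\cO(1)\cong\cM,\qquad \pi h(c_i)=y_i\quad(1\le i\le r).
\]
They define a fibre of a morphism to $\Pic(C_q)\times Y^r$, which has
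dimension $g+nr$. By \eqref{eq:enough}, this fibre contains a variety $T$ of
dimension at least $r$. Sending $h$ to the sections which define $\pi h$
gives a morphism from $T$ to the projective space of non-zero vectors in
$H^0(C_q,\cM)^{N+1}$ up to scale. Its fibres are finite by Lemma
\ref{lem:lift}, so the closure $Z$ of its image has dimension at least $r$.

Choose linear forms $\phi_i$ on $k^{N+1}$ with $\phi_i(y_i)\ne0$. The $r$
linear equations $\phi_i(s(c_i))=0$ have a common solution $[\bar s]$ in the
projective variety $Z$. Throughout $Z$ the vector $s(c_i)$ is a multiple of
$y_i$. Hence $\bar s(c_i)=0$ for every $i$.

Take a $k((t))$-point of $T$ whose image specialises to $[\bar s]$. It is a
map $C_q\times\Spec k((t))\to\cY$ which meets the boundary only over
$f_q^{-1}(\D_J)$. Its composite with $\pi$ is given by a vector in
$H^0(C_q,\cM)^{N+1}\otimes k[[t]]$ reducing to $\bar s$. Completing
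$C_q\times\Spec k[[t]]$ at $(c_i,0)$, we obtain a disc $F_i$ which lifts to
$\cY$, with $\mu(F_i)=\ord_{c_i}\bar s\ge1$. As $F_i(t,0)=y_i$, we have
$y_i\in\Sigma(F_i)$. Finally $\bar s\neq0$, so
$\sum_i\mu(F_i)\le\deg\cM=qd$. Thus $\mu(F_i)\le\lfloor qd/r\rfloor\le e$
for some $i$.
\end{proof}

We can now prove \cite[Proposition 4.7]{MP}, with $n+1$ in place of $2n$.

\begin{thm}\label{thm:main}
In the setting of \S\ref{ss:setup}, let $f:C\to\cX_I$ be a curve not
contained in $\D_J$, with enough deformations and with
$(K_\cX+\D)\cdot_fC<0$. Let $H$ be a nef $\R$-divisor class on $Y$, for
instance the restriction of one on $X$.
\begin{enumerate}
\item[(i)] There is a liftable line $\ell$, and hence a parabolic stack in
an open stratum of $\cX_I$, with
\begin{equation}\label{eq:bound}
H\cdot\ell\le(\dim\cX_I+1)\,\frac{H\cdot_fC}{-(K_\cX+\D)\cdot_fC}.
\end{equation}
\item[(ii)] Suppose that no open stratum of $Y$ other than $U$ receives a
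non-constant map from $\A^1$. Then for every closed point
$x\in\pi f(C)\cap U$ there is a line $\ell$ in $U$ with $\ell(0)=x$
satisfying \eqref{eq:bound}. If moreover $\cX_I\setminus\D_J\to U$ is
\'etale, then $\ell$ is liftable, and so gives a parabolic stack in
$\cX_I\setminus\D_J$ through $x$.
\end{enumerate}
\end{thm}

\begin{proof}
The assertions about parabolic stacks follow from Lemma
\ref{lem:parabolic}. Liftability in (ii) holds because arcs lift along
\'etale surjections. It remains to find the lines. Suppose first that $H$ is
the hyperplane class of $Y\subset\PP^N$, so that the right hand side of
\eqref{eq:bound} is $e$.

\smallskip
\emph{Positive characteristic.} Part (i) follows from Propositions
\ref{prop:bend} and \ref{prop:break}(i).

For (ii) we assume only that there is no line in $D$ of degree at most $e$.
Let $W$ be the set of points $\ell(0)$, where $\ell$ is a line in $U$ of
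degree at most $e$. A point of $\ell(\PP^1)\cap U$ can be moved to $\ell(0)$
by reparametrising, because $\ell(\infty)\in U$ implies
$\ell(\PP^1)\subset U$. So Proposition \ref{prop:break}(ii) gives
\begin{equation}\label{eq:W}
\Sigma(F)\cap U\subset W\qquad\text{whenever }1\le\mu(F)\le e .
\end{equation}
By Proposition \ref{prop:bend}, $W$ contains all but finitely many points of
$\pi f(C)$, so $x$ is in its closure. By Lemma \ref{lem:constr} and curve
selection, there is a line in $U$ over $k((t))$, of degree $m\le e$, whose
value at $0$ specialises to $x$. Write it as a vector of coprime polynomials
in $z$, substitute $t^{-\nu}z$ for $z$ with $\nu\gg0$, and normalise by a
power of $t$. Only the term in $z^m$ survives modulo $t$. We obtain a disc
of multiplicity $m$ whose bubble contains $x$, so $x\in W$ by \eqref{eq:W}.

\smallskip
\emph{Characteristic zero.} Choose a tame model of all the data, including
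the embedding and $x$, over a finitely generated ring $\Lambda\subset k$.
Enlarging $\Lambda$ preserves the density in Definition \ref{def:enough},
and we may assume that $n$, $g$, $d$ are constant on the fibres. In case
(ii), the constructible set of lines in $D$ of degree at most $e$ misses the
generic fibre, so it is empty after localising $\Lambda$. The required lines
therefore exist over a dense set of closed points of $\Spec\Lambda$. They
form a constructible set by Lemma \ref{lem:constr}. By Chevalley's theorem
this set meets the generic fibre, and so it has a $k$-point.

\smallskip
\emph{Nef divisors.} By scaling, the theorem now holds for ample rational
classes. Let $H$ be nef, fix an ample divisor $A$, and put
$\kappa=(n+1)/\delta$. For $\epsilon>0$ choose a rational class $H'$ such
that $H'-H-\epsilon A$ and $H+2\epsilon A-H'$ are ample. The theorem for
$H'$ gives a line $\ell_\epsilon$ of the required kind with
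\[
(H+\epsilon A)\cdot\ell_\epsilon\le\kappa\,(H+2\epsilon A)\cdot_fC .
\]
If no $\ell_\epsilon$ satisfied \eqref{eq:bound}, we would have
$A\cdot\ell_\epsilon<2\kappa A\cdot_fC$ for all $\epsilon$. The
$\ell_\epsilon$ would then lie in finitely many numerical classes. Letting
$\epsilon\to0$ within one class gives \eqref{eq:bound}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interior}]
The variety $X$ is the moduli space of a smooth stack $\cX$ which is
isomorphic to $X$ over the smooth locus, \cite[2.8]{Vi}. In particular
$K_\cX+\D$ is the pull-back of $K_X+\D$. After a finite cover of $C$, which
does not change the bound, $f$ lifts to $\cX$. Apply Lemma \ref{lem:smooth}
and Theorem \ref{thm:main}(ii) with $I=\emptyset$.
\end{proof}

\section{The cone theorem}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Put $\Theta=-(K_\cX+\D)$ and $n=\dim X$, and fix an ample Cartier divisor
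$A$. Every irreducible curve in $X$ is the image of a map from a smooth
projective curve to some $\cX_I$, with $I$ maximal. By Lemma
\ref{lem:smooth}, Theorem \ref{thm:main}(i) applies to every such curve on
which $\Theta$ is positive.

Let $\Omega\subset\NE(X)$ be the convex cone generated by
$\NE(X)_{\Theta\le0}$ and the classes of liftable lines with
$0<\Theta\cdot\ell\le n+1$. For each $\eta>0$, only finitely many of the
latter classes satisfy $\Theta\cdot\ell\ge\eta A\cdot\ell$, since this
bounds $A\cdot\ell$. Hence they are countable, and their rays are locally
discrete where $\Theta>0$. It also follows that the generating rays of
$\Omega$ meet $\{A=1\}$ in a compact set, so $\Omega$ is closed. In view of
Lemma \ref{lem:parabolic}, it remains to prove that $\Omega=\NE(X)$.

If not, there is a real divisor class $M_0$ which is non-negative on
$\Omega$ but not nef. Let $\kappa>0$ be least such that $M=M_0+\kappa A$ is
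nef. Then $M\ge\kappa A$ on $\Omega$. On the compact set
$\NE(X)\cap\{A=1\}$ the class $M$ has zeros. They lie outside $\Omega$, so
$\Theta$ is positive at all of them. We can therefore fix $\epsilon>0$ so
small that
\[
H=M+\epsilon\Theta\ \text{ is nef},\qquad
H\ge\tfrac{\kappa}{2}A\ \text{ on }\Omega,\qquad
(n+1)\epsilon<\tfrac{\kappa}{2}.
\]
For every $\eta>0$ the class $M-\eta\Theta$ is not nef, so some irreducible
curve $C$ has $0\le M\cdot C<\eta\,\Theta\cdot C$. Theorem
\ref{thm:main}(i) gives a liftable line with
\[
\epsilon\,\Theta\cdot\ell\le H\cdot\ell\le(n+1)(\epsilon+\eta).
\]
The numbers $\Theta\cdot\ell$ have bounded denominators, so for small $\eta$
this forces $\Theta\cdot\ell\le n+1$. Then $[\ell]\in\Omega$, whatever the
sign of $\Theta\cdot\ell$. Consequently
$\kappa/2\le H\cdot\ell\le(n+1)(\epsilon+\eta)$, which is false for small
$\eta$.
\end{proof}

\end{document}
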